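\documentclass[prl,aps,twocolumn,10pt,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Critical filling and exponential lifetimes of multiphoton subradiant states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many photons a subwavelength chain of $N$ two-level atoms can hold without radiating. For spacing $d<\lambda/2$ there is a sharp critical filling, $\nu_c=1/2-d/\lambda$. Below it, we construct phase-imprinted states with pair correlations whose total emission rate is exponentially small in $N$. Above it, we prove that every state emits at a rate at least proportional to $N$, so that no excitation-conserving control can retain the excess photons. The exponentially small rate gives an exponential lifetime if the coherent dipole-dipole exchange is compensated. With the full free-space exchange left in place, we prove that bounded static detunings store $M$ photonic qubits for a time exponential in $N/M$. This replaces the power-law lifetimes of known multiphoton modes of an open chain.
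\end{abstract}
\maketitle

{\it Introduction.--}Subradiance \cite{Dicke} has been observed in atomic clouds \cite{Guerin} and, with many excitations present, in ordered subwavelength arrays \cite{Douglas}. Jen \cite{Jen} proposed to store several photons by imprinting a linear phase on a timed Dicke state, and found numerically lifetime gains of about two orders of magnitude for two or three photons in sixteen atoms. Fermionized multiphoton modes of an open chain have since been found, with decay rates proportional to $N^{-3}$ \cite{Asenjo,Zhang19}. Higher powers arise at special spacings \cite{Kornovan,Zhang20}. At finite excitation density, the population decays approximately algebraically in time \cite{Henriet,Poddubny}. Exponential suppression is known for a single excitation, in rings and tapered chains \cite{Asenjo}, in short chains with tuned frequencies \cite{Makarov}, and in disordered waveguide arrays \cite{Tian}.

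The obstacle for many photons is saturation. An atom cannot be excited twice, and this constraint gives a product of dark spin waves bright components. In a waveguide, which has at most two decay channels, subradiant states persist up to half filling \cite{Poshakinskiy,Holzinger}, with lower limits in particular symmetry sectors \cite{Lee}. In free space the number of channels grows with $N$. The largest emission rate of such an array has been bounded rigorously \cite{Mok}. To our knowledge, the smallest rate at a given filling has not been determined.

In this Letter we find how this smallest rate scales in a free-space chain, at every filling other than
\begin{equation}
\nu_c=\frac12-\frac d\lambda .
\end{equation}
It is exponentially small in $N$ below $\nu_c$ [Eq.~(\ref{below})] and extensive above $\nu_c$ [Eq.~(\ref{above})]. We then construct a multiphoton memory with an exponential lifetime under the complete dipole-dipole dynamics [Eq.~(\ref{memory})].

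{\it Correlated phase-imprinted states.--}We place atoms with levels $|g\rangle$ and $|e\rangle$ at positions $xd$, where $x=1,\dots,N$ and $d<\lambda/2$. We write $q=2\pi d/\lambda$, so that $\pi-q=2\pi\nu_c$, and define
\begin{equation}
n_x=\sigma_x^+\sigma_x^-,\quad \hat n=\sum_x n_x,\quad S_k=\sum_x e^{-ikx}\sigma_x^- .
\end{equation}
An $M$-photon state is a symmetric amplitude $\psi(x_1,\dots,x_M)$ that vanishes when two arguments coincide. The state $S_k\psi$ has amplitude $\sum_x e^{-ikx}\psi(x,x_2,\dots,x_M)$.

Fix an integer $L$ with $0\le L<2\nu_cN$, and set
\begin{equation}
\delta=\nu_c-\frac{L}{2N},\quad \theta=\frac{2\pi}{(1+\delta)N},\quad K=\frac{N-L}{2}.
\end{equation}
The points $z_x=e^{i\theta x}$ are distinct, so $A_x=\prod_{j\ne x}(z_x-z_j)$ is nonzero. For $2M\le L$ we define
\begin{equation}
\psi=Q(z_{x_1},\dots,z_{x_M})\prod_{a}\frac{e^{iK\theta x_a}}{A_{x_a}}\prod_{a<b}(z_{x_a}-z_{x_b})^2,\label{state}
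\end{equation}
where $Q$ is any symmetric polynomial of degree at most $L-2M$ in each variable. The simplest member has $L=2M$ and $Q=1$. Up to a constant it is
\begin{equation}
\psi=\prod_a \frac{e^{i\pi x_a}}{\prod_{j\ne x_a}\big|\sin\frac{\theta(x_a-j)}2\big|}\prod_{a<b}\sin^2\frac{\theta(x_a-x_b)}2 .
\end{equation}
This is a phase of $\pi$ per site, imprinted on a nonnegative amplitude with a double zero wherever two excitations meet.

The pair factor is that of the Haldane-Shastry state \cite{HS} and its inhomogeneous versions \cite{Cirac}. On a ring, it is known to confine the momentum distribution to a finite interval \cite{Sutherland}. Related Laughlin-like states of a few excitations have been studied in small planar arrays \cite{Jaworowski}. The envelope in Eq.~(\ref{state}) is chosen to give exact cancellations on an open chain:
\begin{equation}
S_{m\theta}\,\psi=0,\qquad m=-K,-K+1,\dots,K.\label{kill}
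\end{equation}
To see this, fix $x_2,\dots,x_M$. The amplitude of $S_{m\theta}\psi$ is $\sum_x f(z_x)/A_x$, where $f$ is a polynomial of degree at most
\[
2K+(L-2M)+2(M-1)=N-2 .
\]
This sum is the coefficient of $z^{N-1}$ in the Lagrange interpolant of $f$ at the points $z_x$, and so it vanishes.

Let $\mathcal D_L$ be the span of the states (\ref{state}) for all $M\le L/2$. The polynomial $Q\prod(z_a-z_b)^2$ has degree below $N$ in each variable, so it vanishes on the whole grid only if $Q=0$. Counting the polynomials $Q$ gives
\begin{equation}
\dim\mathcal D_L=\sum_M\binom{L-M}{M}\ge\Big(\frac{1+\sqrt5}2\Big)^{L-1}.\label{dim}
\end{equation}

{\it Dipole-dipole interactions and the emission rate.--}The atoms obey the master equation \cite{Lehmberg}
\begin{equation}
\dot\rho=-i[H,\rho]-\tfrac12\{R,\rho\}+\sum_{x,y}F_{x-y}\,\sigma_y^-\rho\,\sigma_x^+,\label{master}
\end{equation}
where $R=\sum_{x,y}F_{x-y}\sigma_x^+\sigma_y^-$. Without external control, $H=\sum_{x,y}G_{x-y}\sigma_x^+\sigma_y^-$. We take linear dipoles at any common angle $\vartheta$ to the chain. Then $F_0=\Gamma$, $G_0=0$, and for $\xi=q|r|>0$,
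\begin{align}
G_r-\frac i2F_r=-\frac{3\Gamma}4e^{i\xi}\Big[&\frac{\sin^2\vartheta}{\xi}\nonumber\\
&+(1-3\cos^2\vartheta)\Big(\frac i{\xi^2}-\frac1{\xi^3}\Big)\Big].\label{kernel}
\end{align}
The Fourier transform of $F_r$ vanishes outside the light cone $|k|\le q$ \cite{Asenjo}, and
\begin{align}
R&=\int_{-q}^q\frac{dk}{2\pi}\,\gamma(k)\,S_k^\dagger S_k,\label{R}\\
\gamma(k)&=\frac{3\pi\Gamma}{2q}\Big[\cos^2\vartheta\Big(1-\frac{k^2}{q^2}\Big)+\frac{\sin^2\vartheta}2\Big(1+\frac{k^2}{q^2}\Big)\Big].\nonumber
\end{align}
For $|k|<q$ we have $0<\gamma\le3\pi\Gamma/2q$, and $\int\gamma\,dk/2\pi=\Gamma$. The photon emission rate is $\langle R\rangle$. For any $H(t)$ that commutes with $\hat n$,
\begin{equation}
\frac{d\langle\hat n\rangle}{dt}=-\langle R\rangle.\label{loss}
\end{equation}

Phases alone cannot make this rate exponentially small. In a Dicke state with arbitrary imprinted phases, the matrix $\langle\sigma_x^+\sigma_y^-\rangle$ is a positive rank-one matrix with diagonal entries $M(N-M)/[N(N-1)]$, plus $M(M-1)/[N(N-1)]$ times the identity. Since $F$ is positive, all the states of Ref.~\cite{Jen} start with
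\begin{equation}
\langle R\rangle\ge\Gamma\,\frac{M(M-1)}{N-1}.\label{floor}
\end{equation}

{\it Fluorescence below the critical filling.--}Every normalized state in $\mathcal D_L$ satisfies
\begin{equation}
\langle R\rangle\le4\Gamma N^2e^{-\delta^2N/2}.\label{below}
\end{equation}
In particular, for each $M<\nu_cN$ there is an explicit $M$-photon state obeying this bound with $\delta=\nu_c-M/N$.

To prove Eq.~(\ref{below}), we approximate each plane wave in the light cone by the modes in Eq.~(\ref{kill}). These modes extend beyond the cone, because $\delta\le\nu_c$ implies
\begin{equation}
K\theta-q=\frac{\pi\delta(1+2\nu_c)}{1+\delta}\ge\pi\delta.\label{margin}
\end{equation}
Let $J=\lfloor\pi\delta^2N/4e\rfloor$, and suppose first that $J\ge1$. Take the indicator of an interval of length $N+\delta N/2$ centered on the chain. Convolve it with $J$ centered uniform probability densities, each of width $\delta N/2J$. The resulting continuous window $\chi$ equals one on every atom and is supported in an interval of length $2\pi/\theta$. On that interval,
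\begin{align}
\chi(x)e^{-ikx}&=\sum_{m\in K+\mathbb Z}c_me^{-im\theta x},\\
|c_m|&\le\frac{\theta}{\pi|k-m\theta|}\Big(\frac{4J}{\delta N|k-m\theta|}\Big)^{J}.\nonumber
\end{align}
The bound follows by multiplying the Fourier transforms of the $J+1$ factors of $\chi$.

For $|k|\le q$ and $|m|=K+l$ with $l\ge1$, Eq.~(\ref{margin}) gives $|k-m\theta|\ge\pi\delta+l\theta$. Bounding the sum over $l$ by an integral, we find
\begin{equation}
\sum_{|m|>K}|c_m|\le\frac{2}{\pi J}\Big(\frac{4J}{\pi\delta^2N}\Big)^J\le e^{-J}.
\end{equation}
By Eq.~(\ref{kill}), therefore, $S_k\psi=\sum_xu_x\sigma_x^-\psi$ on $\mathcal D_L$, with $|u_x|\le e^{-J}$. This also holds trivially for $J=0$. The Cauchy-Schwarz inequality gives
\begin{equation}
\Big\|\sum_xu_x\sigma_x^-\psi\Big\|^2\le\langle\psi|\hat n|\psi\rangle\sum_x|u_x|^2.\label{CS}
\end{equation}
Since $\langle\hat n\rangle\le N/2$, Eq.~(\ref{R}) yields $\langle R\rangle\le\Gamma N^2e^{-2J}/2$. Equation (\ref{below}) follows from $2J\ge\delta^2N/2-2$.

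If the exchange is cancelled by engineered couplings \cite{Hung}, so that $H=0$, this rate bounds the loss at all times. The no-jump term of Eq.~(\ref{master}) then gives a fidelity of at least $\langle e^{-Rt/2}\rangle^2\ge1-t\langle R\rangle$. By Eq.~(\ref{dim}), the chain stores a number of qubits proportional to $N$ for a time exponential in $N$.

A variant is better suited to short chains. Replacing $z_x$ by $x$ gives
\[
\psi=\prod_a(-1)^{x_a}\binom{N-1}{x_a-1}\prod_{a<b}(x_a-x_b)^2 .
\]
By the same Lagrange argument, $\sum_xf(x)\sigma_x^-$ annihilates this state for every polynomial $f$ of degree below $B=N-2M+1$. Interpolating $e^{-ikx}$ at $B$ Chebyshev nodes and using Eq.~(\ref{CS}), we obtain
\begin{equation}
\langle R\rangle\le4\Gamma MN\Big[\frac{(q(N-1)/4)^B}{B!}\Big]^2 .
\end{equation}
For $N=16$, $M=3$ and $d=0.1\lambda$, this is below $2\times10^{-5}\Gamma$. The initial rate of any phase-imprinted Dicke state is at least $0.4\Gamma$, by Eq.~(\ref{floor}).

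{\it Fluorescence above the critical filling.--}No construction can pass $\nu_c$. For every $\nu>\nu_c$ there are constants $c>0$ and $N_0$, depending only on $\nu$, $q$ and $\vartheta$, such that every pure or mixed state of $N\ge N_0$ atoms satisfies
\begin{equation}
\langle\hat n\rangle\ge\nu N\quad\Longrightarrow\quad\langle R\rangle\ge c\,\Gamma N.\label{above}
\end{equation}
By Eq.~(\ref{loss}), the filling is then at most $\nu$ for all $t\ge1/(c\Gamma)$, a time independent of $N$. This holds for any initial state and any excitation-conserving $H(t)$. It covers the dipole-dipole exchange together with arbitrary sequences of phase imprints.

The proof has three steps. We pass to a perfectly dark state of an infinite chain, derive a bound on densities of zeros, and show that saturation would force too many zeros.

(i) Suppose that Eq.~(\ref{above}) fails. Then there is a sequence of states with $N\to\infty$, $\langle\hat n\rangle\ge\nu N$ and $\langle R\rangle/N\to0$. Extend each to the infinite chain with ground-state atoms, and average it over the $N$ translations that bring a site of the chain to the origin. By compactness, a subsequence converges on all local observables. Its limit $\omega$ is translation invariant and has $\omega(n_0)\ge\nu$.

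Any translation-invariant state has a positive momentum measure $m_\omega$, defined by
\[
\omega(\sigma_r^+\sigma_0^-)=\int e^{-ikr}\,dm_\omega(k).
\]
For our limit, $m_\omega$ is the weak limit of $\langle S_k^\dagger S_k\rangle\,dk/(2\pi N)$, because the Fourier coefficients converge. The continuous function $f(k)=\max(0,q^2-k^2)$ is bounded by a multiple of $\gamma$. Hence Eq.~(\ref{R}) gives $\int f\,dm_\omega=0$.

The functional $\omega\mapsto\int f\,dm_\omega$ is affine, continuous and nonnegative. Its zero set is therefore a compact face of the convex set of translation-invariant states. The maximum of $\omega(n_0)$ on this face is attained at an extreme point. We may thus take $\omega$ to be an extremal translation-invariant state, with density $\bar\nu\ge\nu$ and no momentum weight in $(-q,q)$.

Represent $\omega$ by its cyclic vector $\Omega$ in the Gelfand-Naimark-Segal Hilbert space. For an extremal invariant state of a spin chain, the only translation-invariant vectors are the multiples of $\Omega$ \cite{BR}. By the mean ergodic theorem, the average of $n_y\Omega$ over a growing interval tends to $\bar\nu\Omega$. The commutator of this average of $n_y$ with a fixed local operator tends to zero in norm. Since $\Omega$ is cyclic, it follows that
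\begin{equation}
\frac1{2t}\sum_{|y-x_0|<t}\langle v|n_y|v\rangle\to\bar\nu\qquad(t\to\infty)\label{ergodic}
\end{equation}
for every unit vector $v$ and every real $x_0$.

(ii) We need an operator version of Jensen's bound on the zeros of an entire function. Let $\Phi\not\equiv0$ be an entire function with values in this Hilbert space, with $\|\Phi(z)\|\le Ce^{\tau|{\rm Im}\,z|}$. Let $\alpha,\beta\ge0$ be integers. Suppose that at every integer $y$, $\Phi$ vanishes to order at least $\alpha$, and $n_y\Phi$ vanishes to order at least $\alpha+\beta$. Then
\begin{equation}
\alpha+\beta\bar\nu\le\tau/\pi.\label{Jensen}
\end{equation}

To prove this, choose a real noninteger $x_0$ with $\Phi(x_0)\ne0$, and scale $\Phi$ so that $v=\Phi(x_0)$ is a unit vector. Take a circle $|z-x_0|=W$ that passes through no integer, and define
\begin{align}
b_y(z)&=\frac{W(z-y)}{W^2-(y-x_0)(z-x_0)},\nonumber\\
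\widetilde\Phi(z)&=\prod_{|y-x_0|<W}b_y(z)^{-\alpha-\beta n_y}\,\Phi(z).
\end{align}
The factors commute, and the assumed zeros cancel all their poles in the disk. Thus $\widetilde\Phi$ is analytic there, and $\ln\|\widetilde\Phi\|$ is subharmonic. On the circle $|b_y|=1$, so the product is unitary. Averaging over the circle gives
\[
\ln\|\widetilde\Phi(x_0)\|\le\ln C+2\tau W/\pi .
\]
At the center, $|b_y(x_0)|=|y-x_0|/W$. Convexity of the exponential then gives
\begin{align*}
\ln\|\widetilde\Phi(x_0)\|&\ge\sum_{|y-x_0|<W}\big(\alpha+\beta\langle v|n_y|v\rangle\big)\ln\frac W{|y-x_0|}\\
&=\int_0^W\frac{dt}t\sum_{|y-x_0|<t}\big(\alpha+\beta\langle v|n_y|v\rangle\big).
\end{align*}
By Eq.~(\ref{ergodic}), the last expression is $2(\alpha+\beta\bar\nu)W+o(W)$. Letting $W\to\infty$ proves Eq.~(\ref{Jensen}).

(iii) Put $s_j=(-1)^j\sigma_j^-$, which shifts all momenta by $\pi$. For summable coefficients $u_j$,
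\begin{equation}
\Big\|\sum_ju_js_j\Omega\Big\|^2=\int\Big|\sum_ju_je^{ikj}\Big|^2d\tilde m(k),\label{band}
\end{equation}
where the shifted measure $\tilde m$ is supported in $|k|\le2\pi\nu_c$. Fix $a$ with $2\pi\nu_c<a<\pi$. Choose a smooth function $\eta(k)$, supported in $(-a,a)$ and equal to one for $|k|\le2\pi\nu_c$. We interpolate the lowering operators between the sites by
\begin{equation}
s(z)=\sum_j g(z-j)\,s_j,\qquad g(z)=\int\frac{dk}{2\pi}\,\eta(k)e^{ikz}.
\end{equation}
Two integrations by parts give $|g(z)|\le C'e^{a|{\rm Im}\,z|}/(1+|z|^2)$. Hence $s(z)$ is entire, with $\|s(z)\|\le Ce^{a|{\rm Im}\,z|}$.

For an integer $y$ and $|k|\le\pi$, we have $\sum_jg(y-j)e^{ikj}=\eta(k)e^{iky}$. Equation (\ref{band}) therefore gives $s(y)\Omega=s_y\Omega$. All lowering operators commute, so $s(y)=s_y$ on the whole closed subspace that they generate from $\Omega$. On this subspace,
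\[
s(z)=s_y+(z-y)D_y(z),
\]
where $D_y(z)=[s(z)-s(y)]/(z-y)$ is entire and commutes with $s_y$.

Now consider $\Phi_r(z)=s(z)^r\Omega$, which removes $r$ excitations at one point. Saturation means $s_y^2=0$, and so
\begin{align}
\Phi_r&=r(z-y)^{r-1}D_y^{r-1}s_y\Omega+(z-y)^rD_y^r\Omega,\label{cluster}\\
s_y\Phi_r&=(z-y)^rD_y^rs_y\Omega.\label{cluster2}
\end{align}
Thus $\Phi_r$ vanishes to order at least $r-1$ at every integer. If $\Phi_r\not\equiv0$, Eq.~(\ref{Jensen}) with $\beta=0$ gives $r-1\le ra/\pi$, which fails for large $r$. On the other hand, $\|\Phi_1(0)\|^2=\bar\nu>0$. Hence there is a largest $r\ge1$ with $\Phi_r\not\equiv0$. Selecting the largest nonvanishing cluster is a device borrowed from functional models of current algebras \cite{FS}.

For this $r$ we have $\Phi_{r+1}\equiv0$. Writing Eq.~(\ref{cluster}) for $r+1$ and using Eq.~(\ref{cluster2}), we obtain
\begin{equation}
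s_y\Phi_r(z)=-\frac{(z-y)^{r+1}}{r+1}\,D_y(z)^{r+1}\Omega .
\end{equation}
Therefore $n_y\Phi_r=(-1)^y\sigma_y^+s_y\Phi_r$ vanishes to order at least $r+1$ at $y$. Each excited atom thus contributes two additional zeros. Equation (\ref{Jensen}) with $\alpha=r-1$, $\beta=2$ and $\tau=ra$ yields
\begin{equation}
2\bar\nu\le1-r\Big(1-\frac a\pi\Big)\le\frac a\pi .
\end{equation}
Letting $a\to2\pi\nu_c$ gives $\bar\nu\le\nu_c$. This contradicts $\bar\nu\ge\nu>\nu_c$ and proves Eq.~(\ref{above}).

The modes outside the light cone make up a fraction $2\nu_c$ of the Brillouin zone. Equations (\ref{below}) and (\ref{above}) therefore say that each stored photon uses exactly two dark modes. This is the counting of Haldane's exclusion statistics \cite{Haldane91}, here established for arbitrary states of the chain.

{\it Multiphoton storage with coherent exchange.--}The free-space exchange $G$ need not preserve $\mathcal D_L$. We now keep it in full and add only static Stark or Zeeman shifts,
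\[
H=\sum_{x,y}G_{x-y}\sigma_x^+\sigma_y^-+\sum_xV_xn_x .
\]
Divide the chain into $M$ blocks of $\ell+1=\lfloor N/M\rfloor\ge2$ atoms, leaving any remainder in $|g\rangle$. Each block encodes one qubit. It is either empty or holds one excitation with amplitudes
\begin{equation}
\phi_j=(-1)^j\frac{a_j}{\mathcal N},\quad a_j=\binom\ell j,\quad\mathcal N^2=\binom{2\ell}\ell ,
\end{equation}
where $j=0,\dots,\ell$ labels its sites and $a_j=0$ outside it.

Makarov and Yudson \cite{Makarov} used binomial amplitudes and local shifts for one excitation in a short chain. Rubies-Bigorda {\it et al.} \cite{Rubies} combined detuned blocks in a half-waveguide, where the loss falls as the inverse square of the frequency offset between blocks. We show that in free space no offset is needed, and that the shifts can stay bounded as the blocks grow.

Define the constants
\begin{align*}
\kappa&=\max\Big\{1,\,2\sin\frac q2\Big\}<2,& p&=\frac{2+\kappa}{4\kappa}\in\Big(\frac12,\frac34\Big],\\
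\Lambda&=\frac{3\Gamma}4\Big(\frac1q+\frac2{q^2}+\frac2{q^3}\Big),& V_*&=\frac{6\Lambda}{2-\kappa},
\end{align*}
and $c_1=\ln2+p\ln p+(1-p)\ln(1-p)>0$. None depends on $N$ or $M$. In each block we choose
\begin{equation}
V_j=-\frac{(G\phi)_j}{\phi_j}\quad\text{for }(1-p)\ell\le j\le p\ell,\label{V}
\end{equation}
and $V_j=0$ elsewhere. Then $|V_j|\le V_*$, and every normalized state $\Psi$ of the $M$ qubits obeys, under the full Eq.~(\ref{master}),
\begin{equation}
\langle\Psi|\rho(t)|\Psi\rangle\ge1-2\epsilon t,\qquad\epsilon=4V_*M^{3/2}\,\ell\,e^{-c_1\ell}.\label{memory}
\end{equation}

For the proof, we first bound the field of one block. By Eq.~(\ref{kernel}), for $r\ge1$ we have $G_r={\rm Re}\int_0^\infty\mu(u)e^{(iq-u)r}du$, where
\[
\mu(u)=-\frac{3\Gamma}4\Big[\frac{\sin^2\vartheta}q+(1-3\cos^2\vartheta)\Big(\frac{iu}{q^2}-\frac{u^2}{2q^3}\Big)\Big].
\]
This weight satisfies $\int_0^\infty|\mu|e^{-ur}du\le\Lambda/r$. Put $w=-e^{iq-u}$. Convexity in $e^{-u}$ gives $|1+w|\le\kappa$. With $T_j=\sum_{r\ge1}w^ra_{j+r}$, the symmetry $a_j=a_{\ell-j}$ gives
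\begin{equation}
(G\phi)_j=\frac{(-1)^j}{\mathcal N}\,{\rm Re}\int_0^\infty\mu(u)\,(T_j+T_{\ell-j})\,du.\label{Gphi}
\end{equation}
Pascal's rule implies $T_j^{(\ell)}=(1+w)T_j^{(\ell-1)}+w\binom{\ell-1}j$. Hence, for $0\le j\le\ell$,
\begin{equation}
T_j=w\sum_{m=j}^{\ell-1}(1+w)^{\ell-1-m}\binom mj .\label{T}
\end{equation}

Let $E=2^\ell e^{-c_1\ell}$. For $j\le m\le\ell$ we have
\begin{equation}
\binom mj\le p^{\ell-m}X_j,\qquad
X_j=\begin{cases}a_j,&j\ge(1-p)\ell,\\ E,&j<(1-p)\ell.\end{cases}
\end{equation}
The first case follows from $\binom{m-1}j/\binom mj=1-j/m\le p$. The second follows from $\binom mj\le(1+\zeta)^m\zeta^{-j}$ with $\zeta=(1-p)/p<1$. By symmetry, it also gives $a_j\le E$ for $j>p\ell$. Since $p\kappa=(2+\kappa)/4<1$, the sum in Eq.~(\ref{T}) is bounded by a geometric series, and
\[
|T_j|\le\frac{3e^{-u}X_j}{2-\kappa}.
\]
Equation (\ref{Gphi}) now gives $|V_j|\le V_*$ on the sites of Eq.~(\ref{V}), where $(G+V)\phi$ vanishes. On the other sites of the block it gives $|(G\phi)_j|\le V_*E/\mathcal N$.

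Outside the block, $T_j=0$ for $j>\ell$, and $T_j=w^{|j|}(1+w)^\ell$ for $j<0$. Because $\kappa^\ell\le p^{-\ell}\le E$, we have $|(G\phi)_j|\le\Lambda E/(r\mathcal N)$ at distance $r$ from the block. Summing the squares over all sites gives
\[
\|(G+V)\phi\|\le\sqrt{\ell+2}\;V_*E/\mathcal N .
\]
Inside the light cone, the Fourier transform of $\phi$ has modulus $|1-e^{ik}|^\ell/\mathcal N\le E/\mathcal N$. Since $\gamma\le2\pi\Lambda$, it follows that $\|F\phi\|/2\le V_*E/\mathcal N$. With $\mathcal N^2\ge4^\ell/(2\sqrt\ell)$, the matrix $h=G+V-iF/2$ therefore satisfies
\begin{equation}
\|h\phi\|\le4V_*\,\ell\,e^{-c_1\ell}.\label{residual}
\end{equation}

We now return to $M$ blocks. Let $\phi^{(b)}$ be the amplitude of block $b$, and let $B_b$ lower its qubit. On encoded states, $\sigma_j^-$ acts as $\sum_b\phi_j^{(b)}B_b$. Thus $H_{\rm eff}=H-iR/2$ acts exactly as
\begin{equation}
H_{\rm eff}\Psi=\sum_{b=1}^M\sum_x(h\phi^{(b)})_x\,\sigma_x^+B_b\Psi .
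\end{equation}
By the adjoint of Eq.~(\ref{CS}), each of the $M$ terms has norm at most $\sqrt M\,\|h\phi^{(b)}\|$. Equation (\ref{residual}) then gives $\|H_{\rm eff}\Psi\|\le\epsilon$. Because $e^{-iH_{\rm eff}t}$ is a contraction, $\|e^{-iH_{\rm eff}t}\Psi-\Psi\|\le\epsilon t$. The fidelity is at least its no-jump part, $|\langle\Psi|e^{-iH_{\rm eff}t}|\Psi\rangle|^2$, which proves Eq.~(\ref{memory}).

The detuned chain also has an exact $M$-photon eigenmode with decay rate at most $4\binom NM\epsilon$. This follows from a resolvent estimate of the type given by Davies and Simon \cite{DS}. Let $\varepsilon_0$ be the smallest eigenvalue modulus of $H_{\rm eff}$ in the $M$-photon sector. We may assume $\varepsilon_0>0$, and put $Y=H_{\rm eff}^{-1}$. In an orthonormal basis that makes $Y$ triangular, its diagonal entries have modulus at most $1/\varepsilon_0$. The matrix $(Y-Y^\dagger)/2i=YRY^\dagger/2$ is positive, so the other entries have modulus at most $2/\varepsilon_0$. Taking $\Psi$ with all blocks occupied,
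\[
1\le\|Y\|\,\|H_{\rm eff}\Psi\|\le2\binom NM\frac{\epsilon}{\varepsilon_0}.
\]
The corresponding mode decays at a rate of at most $2\varepsilon_0$, which gives the claim.

For any fixed $M$, this rate is exponentially small in $N$. Exponential dependence is the best possible, both here and in Eq.~(\ref{below}). Indeed, $R\ge f_{\min}\hat n$, where $f_{\min}$ is the smallest eigenvalue of the matrix $F$. Since $\gamma$ is bounded below on $|k|\le q/2$, $F$ dominates a multiple of the prolate matrix $\sin[q(x-y)/2]/[\pi(x-y)]$. The smallest eigenvalue of that matrix is at least $e^{-CN}$ \cite{Slepian}.

These results have limits. They assume fixed atoms and Markovian decay, whereas the finite width of the atomic wave packets sets a floor on the rate in present experiments \cite{Douglas}. The states require shaped amplitudes as well as a phase gradient, and we have not designed a loading protocol. The constant $c$ in Eq.~(\ref{above}) comes from compactness and is not explicit. It also remains open whether local shifts alone can give a lifetime exponential in $N$ at a fixed nonzero filling.

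In conclusion, a free-space chain supports exponentially dark multiphoton states at every filling below $1/2-d/\lambda$, and it radiates extensively at every filling above. With bounded static shifts, it stores $M$ photonic qubits for a time exponential in $N/M$ in the presence of the full dipole-dipole interaction. A natural next question is the critical filling of a planar array, where the light cone is a disk and the counting of zeros used here does not directly apply.

\end{document}
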